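\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}

\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\let\sm=\smallsetminus

\begin{document}
\title{Triangle-free graphs have sparse thirds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertex set of every triangle-free graph on $n$ vertices, where $3\mid n$,
splits into three sets of size $n/3$ that together span at most $n^2/36$ edges.
For every fixed divisor $k$ of $n$ it also splits into $k$ sets of size $n/k$
each of which spans at most $n^2/(k(k+1)^2)+O(n)$ edges. Both constants are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Mantel's theorem~\cite{M} limits the number of edges of a triangle-free graph on
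$n$ vertices to $\frac14n^2$. Two famous conjectures of Erd\H{o}s~\cite{E} predict
that much more can be said about the distribution of these edges: there should be
a bipartition with at most $\frac1{25}n^2$ edges inside the two classes, and there
should be $\lfloor \frac12n\rfloor$ vertices spanning at most $\frac1{50}n^2$
edges (see also~\cite{EFPS,Ra}). Balogh, Clemen, and Lidick\'y~\cite{BCL} studied
the questions that lie between these two, where the sizes of the classes are
prescribed and all classes have to be sparse. Call a partition {\it balanced} if
its classes have equal size. By means of flag algebras they showed for large even
$n$ that some balanced bipartition has at most $\frac1{16}n^2$ edges inside its
classes, and that in some balanced bipartition neither class spans more than
$(\frac1{18}+o(1))n^2$ edges.

For three classes they conjectured that the corresponding constants are
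$\frac1{36}$ and~$\frac1{48}$. Both conjectures are proved in this article. The
first of them is our main result.

\begin{thm}\label{thm:sum}
If $G$ is a triangle-free graph whose number $n$ of vertices is divisible by~$3$,
then there is a balanced partition $V(G)=V_1\cup V_2\cup V_3$ such that
\[
	e(V_1)+e(V_2)+e(V_3)\le \tfrac1{36}n^2\,.
\]
\end{thm}

The graph $K_{n/6,\,5n/6}$ shows that this is sharp. Indeed, if $V_i$ contains
$x_i$ vertices of the small side, then
$\sum_i x_i(\frac13n-x_i)\ge \frac16n\sum_i x_i=\frac1{36}n^2$.
The second conjecture is the case $k=3$ of a statement that holds for any number
of classes.

\begin{thm}\label{thm:max}
If $G$ is a triangle-free graph on $n$ vertices and $k\ge 2$ divides $n$, then
there is a balanced partition $V(G)=V_1\cup\dots\cup V_k$ such that
\[
	\max_{i} e(V_i)\le \frac{n^2}{k(k+1)^2}+(4k+3)n\,.
\]
\end{thm}

Here the main term is optimal for every $k$. In a complete bipartite graph whose
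small side has $\frac n{k+1}$ vertices, some class receives $x$ of these vertices,
where $\frac n{k(k+1)}\le x\le \frac n{k+1}$, and this class spans
$x(\frac nk-x)\ge \frac{n^2}{k(k+1)^2}$ edges.

Recent work on these problems has concentrated on two classes. Wu~\cite{W} studied
$\ell_p$-versions for triangle-free graphs, and $K_4$-free graphs are treated
in~\cite{BBGK,BGK}. Our approach comes from Reiher's proof that $K_4$-free graphs
have sparse halves~\cite{Re}, which builds on work of X.~Liu and J.~Ma~\cite{LM}.
There one controls degrees by Ramsey--Tur\'an theory, finds large disjoint
independent sets, fills them up at random to the prescribed size in several
different ways, and combines the resulting estimates with suitable multipliers
(see in particular~\cite[Lemmata~2.1 and~3.1]{Re}). We follow the same plan. The
new points are the choice of the independent sets, in Lemma~\ref{lem:edge} and in
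Section~\ref{sec:many}, and the multipliers in Section~\ref{sec:two}. No computer
assistance is needed, and the two results of~\cite{BCL} on bipartitions are
recovered along the way. We do not know whether the bound $n^2/(4k^2)$ on the
total number of edges inside the classes remains valid for $k\ge 4$.

Throughout the article a {\it weighted graph} is a graph $G=(V,E)$ with positive
vertex weights $\omega(v)$. Ordinary graphs have all weights equal to~$1$. For
$f\colon V\to\mathbb R$ we put
\[
	\int f=\sum_{v\in V}\omega(v)f(v)
	\qquad\text{and}\qquad
	e(f)=\sum_{uv\in E}\omega(u)\omega(v)f(u)f(v)\,,
\]
and $\int_X f$ means $\int 1_Xf$. For $X\subseteq V$ we write $|X|=\int 1_X$ and
$e(X)=e(1_X)$. If $X$ and $Y$ are disjoint, then $e(X,Y)=e(X\cup Y)-e(X)-e(Y)$,
and the degree of a vertex $v$ is $d(v)=|N(v)|$. Finally, $\int_E F(u,v)$ denotes
the sum of $\omega(u)\omega(v)F(u,v)$ over all {\it ordered} pairs $(u,v)$ of
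adjacent vertices.

\section{Preliminaries}

\subsection{Rounding}\label{subsec:round}
A {\it fractional $k$-partition} of a weighted graph is a sequence of functions
$f_1,\dots,f_k\colon V\to[0,1]$ whose sum is the constant function~$1$. It is
{\it balanced} if $\int f_i=|V|/k$ for every $i$, and its {\it cost} is
$e(f_1)+\dots+e(f_k)$. We write $\beta_k(G)$ for the least cost of a balanced
fractional $k$-partition of $G$. The following statement makes no divisibility
assumption and is therefore better suited for induction than
Theorem~\ref{thm:sum}.

\begin{prop}\label{p:main}
If $k\in\{1,2,3\}$, then every triangle-free graph $G$ on $n$ vertices satisfies
$\beta_k(G)\le n^2/(4k^2)$.
\end{prop}

Theorem~\ref{thm:sum} follows from this proposition and part~(a) of the next
lemma. Part~(a) is an instance of pipage rounding~\cite{AS}, and part~(b) uses a
linear algebra argument in the spirit of Beck and Fiala~\cite{BF}.

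\begin{lem}\label{lem:round}
Let $G$ be a graph on $n$ vertices and let $k$ divide $n$.
\begin{enumerate}
\item[(a)] Some balanced partition $V_1,\dots,V_k$ of $V(G)$ satisfies
	$\sum_i e(V_i)\le\beta_k(G)$.
\item[(b)] If $G$ is triangle-free and $f_1,\dots,f_k$ is a balanced fractional
	partition, then some balanced partition $V_1,\dots,V_k$ of $V(G)$ satisfies
	$e(V_i)\le e(f_i)+(4k+2)n$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair $(v,i)$ {\it fractional} if $0<f_i(v)<1$.

(a) Among the balanced fractional partitions of cost $\beta_k(G)$ take one with
the fewest fractional pairs. Regard these pairs as the edges of a bipartite graph
between $V(G)$ and $\{1,\dots,k\}$. As all the sums $\sum_i f_i(v)$ and
$\sum_v f_i(v)$ are integers, this graph has no vertex of degree one. So if it has
any edge, then it contains a cycle. Add $\eta$ and $-\eta$ alternately to the
values $f_i(v)$ along this cycle. For $\eta$ in a closed interval having $0$ in its
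interior the result is a balanced fractional partition, and at both ends of this
interval there are fewer fractional pairs. Each function $f_i$ that is affected
increases by $\eta$ at one vertex and decreases by $\eta$ at another one, so the
coefficient of $\eta^2$ in $e(f_i)$ is $0$ or $-1$. Thus the cost is concave
in~$\eta$, and at one end of the interval it is at most $\beta_k(G)$. This
contradiction shows that there are no fractional pairs.

(b) Among the balanced fractional partitions with the given values
$e(f_1),\dots,e(f_k)$ take one with the fewest fractional pairs. Let $S$ be the set
of vertices occurring in such pairs, and assume that $S$ contains an independent
set $U$ of size $2k+1$. For every $u\in U$ pick two fractional pairs $(u,i)$,
$(u,j)$, add $\eta_u$ to $f_i(u)$, and subtract it from $f_j(u)$. Since $U$ is
independent, the $2k$ quantities $\int f_i$ and $e(f_i)$ are affine functions of
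the $2k+1$ variables $\eta_u$. Hence they are constant along some line through the
origin, and by moving along this line we can reduce the number of fractional
pairs.

This contradiction shows that $G[S]$ has independence number at most $2k$. Being
triangle-free, it has maximum degree at most $2k$ as well, whence
$|S|\le 2k(2k+1)$. Put every $v\notin S$ into the class $V_i$ with $f_i(v)=1$ and
use the vertices of $S$ to bring all classes to size $n/k$. Each of the latter
vertices contributes at most $n/k$ edges to its class.
\end{proof}

\subsection{Ramsey--Tur\'an theory}
In a triangle-free graph all neighbourhoods are independent, so the independence
number bounds all degrees. This has two consequences we need. The first is
classical.

\begin{fact}\label{f:rt}
A triangle-free graph with $r$ vertices and independence number $\sigma$ has at
most $\sigma(r-\sigma)$ edges.
\end{fact}

\begin{proof}
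The $r-\sigma$ vertices outside a largest independent set meet all edges, and each
of them has degree at most $\sigma$.
\end{proof}

The second consequence is that the degrees of a minimal counterexample to
Proposition~\ref{p:main} differ by less than a factor of two. The idea of removing
a large independent set and treating the rest with one class less appears
in~\cite{BCL}.

\begin{lem}\label{lem:deg}
Let $k\in\{2,3\}$ and suppose that Proposition~\ref{p:main} holds for $k-1$. If
$G$ is a counterexample for $k$ whose number $n$ of vertices is minimal, then
\[
	\frac n{2k}\le d(v)<\frac nk
\]
holds for every vertex $v$.
\end{lem}

\begin{proof}
A balanced fractional partition of $G-v$ extends to one of $G$ by setting
$f_i(v)=1/k$ for every $i$, and this increases the cost by $d(v)/k$. Therefore
\[
	\frac{n^2}{4k^2}<\beta_k(G)\le \frac{(n-1)^2}{4k^2}+\frac{d(v)}k\,,
\]
i.e., $4k\,d(v)>2n-1$. Both sides being integers, the lower bound follows.

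Now assume $d(v)\ge n/k$. Replace every vertex of $G$ by $k$ copies and every edge
by a complete bipartite graph. The resulting triangle-free graph $G'$ has $kn$
vertices and an independent set $I$ of size $n$. By hypothesis
$\beta_{k-1}(G'-I)\le n^2/4$, and using $I$ as the last class we get
$\beta_k(G')\le n^2/4$. Averaging each function of a fractional partition of $G'$
over the $k$ copies of each vertex gives a fractional partition of $G$, preserves
balance, and divides the cost by $k^2$. So $\beta_k(G)\le n^2/(4k^2)$, which is
absurd.
\end{proof}

\subsection{Neighbourhoods of edges}
The two ends of an edge in a triangle-free graph have disjoint independent
neighbourhoods. Averaging over such pairs of sets goes back at least to Erd\H{o}s,
Faudree, Pach, and Spencer~\cite{EFPS}. Our next lemma selects an edge for which
the remaining vertices have small average degree. The correction term involving
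$a-b$ will compensate for the difference in size between the two neighbourhoods.

\begin{lem}\label{lem:edge}
Every nonempty weighted triangle-free graph without isolated vertices has an edge
$uv$ such that the sets $A=N(u)$, $B=N(v)$, $Z=V\sm(A\cup B)$ and the numbers
$a=|A|$, $b=|B|$ satisfy
\begin{equation}\label{eq:edge}
	(1-a+b)\,e(A,Z)+(1+a-b)\,e(B,Z)+2e(Z)\le \frac{2ab}{a+b}\,|Z|\,.
\end{equation}
\end{lem}

\begin{proof}
Put $n=|V|$, $T=\int d=\int_E 1$, and $D(u)=\int_{N(u)}d$. For every edge $uv$ we
have $D(u)=e(A,B)+e(A,Z)$ and $D(v)=e(A,B)+e(B,Z)$. Moreover,
\[
	e(A,Z)+e(B,Z)+2e(Z)=\int_Z d=T-D(u)-D(v)
\]
and $|Z|=n-a-b$. Thus the left side of~\eqref{eq:edge} minus its right side equals
$F_1+F_2+F_3$, where
\begin{gather*}
	F_1=2d(u)d(v)-D(u)-D(v)\,,\qquad
	F_2=T-2n\,\frac{d(u)d(v)}{d(u)+d(v)}\,,\\
	F_3=\bigl(d(u)-d(v)\bigr)\bigl(D(v)-D(u)\bigr)\,.
\end{gather*}
It suffices to show $\int_E F_j\le 0$ for $j=1,2,3$.

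First, $\int_E D(u)=\int dD=\int_E d(u)d(v)$ yields $\int_E F_1=0$. Second, we have
$\int_E \bigl(\frac1{d(u)}+\frac1{d(v)}\bigr)=2n$, so the Cauchy--Schwarz
inequality gives
\[
	2n\int_E\frac{d(u)d(v)}{d(u)+d(v)}\ge T^2\,,
\]
i.e., $\int_E F_2\le 0$. Third, by symmetry
\[
	\int_E F_3=2\int_E\bigl(d(u)-d(v)\bigr)D(v)=2\int D^2-2\int d^2D\,.
\]
Another application of the Cauchy--Schwarz inequality shows
$D(v)^2\le d(v)\int_{N(v)}d^2$, whence $\int D^2\le\int_E d(u)^2d(v)=\int d^2D$.
\end{proof}

Neighbourhoods of edges also let us bisect a dense triangle-free graph
substantially better than at random.

\begin{lem}\label{lem:bisect}
Let $H=(Z,E)$ be a weighted triangle-free graph with $|Z|=z$ and
$2e(Z)=\rho z^2>0$. Then there is a function $\phi\colon Z\to[-1,1]$ with
$\int\phi=0$ and
\[
	e(\phi)\le-\frac{\rho^3z^2}{2(1-\rho)}\,.
\]
\end{lem}

\begin{proof}
We begin with a reduction to the case
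\begin{equation}\label{eq:mindeg}
	d(v)\ge\tfrac23\rho z\quad\text{for all } v\in Z\,.
\end{equation}
The ratio $e(\xi)^3/(\int\xi)^4$ is continuous on the nonzero functions
$\xi\colon Z\to[0,1]$ and tends to $0$ as $\xi\to0$, so it attains its maximum at
some $\xi$. Multiply the weights by $\xi$, discard the vertices of weight zero,
and let $z'$ and $\rho'$ be the parameters of the resulting weighted graph $H'$.
Comparing $\xi$ with the constant function $1$ we get
$\rho'^3z'^2\ge\rho^3z^2$, and in view of $z'\le z$ this entails $\rho'\ge\rho$.
Decreasing the weight of a vertex $v$ of $H'$ cannot increase the ratio. Hence its
degree in $H'$ is at least $4e(\xi)/(3z')=\frac23\rho'z'$. Finally, if $\phi'$ is
as desired for $H'$, then $\xi\phi'$, extended by zero, is as desired for $H$. So
we may indeed assume~\eqref{eq:mindeg}.

For an edge $uv$ let $m_{uv}$ and $M_{uv}$ be the minimum and the maximum of
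$d(u)$, $d(v)$, and put
\[
	\phi_{uv}=m_{uv}\left(\frac{1_{N(u)}}{d(u)}-\frac{1_{N(v)}}{d(v)}\right).
\]
This function takes values in $[-1,1]$, its integral vanishes, and
\[
	e(\phi_{uv})=-\frac{m_{uv}}{M_{uv}}\,e\bigl(N(u),N(v)\bigr)\,.
\]
Let $-\gamma$ be the least of the numbers $e(\phi_{uv})$ and set $w=\rho z$. Owing
to~\eqref{eq:mindeg} every edge $uv$ satisfies
\begin{equation}\label{eq:gamma}
	e\bigl(N(u),N(v)\bigr)
	\le\gamma\left(\frac{d(u)+d(v)}{m_{uv}}-1\right)
	\le\gamma\left(\frac{3\bigl(d(u)+d(v)\bigr)}{2w}-1\right).
\end{equation}
Write $\int d^2=\lambda w^2z$. Since $\int d=wz$, we have $\lambda\ge1$. Applying
$\int_E$ to the right side of~\eqref{eq:gamma} we obtain $\gamma wz(3\lambda-1)$.
Applying it to the left side we count closed walks of length four and obtain
\[
	\sum_{p,q\in Z}\omega(p)\omega(q)\,|N(p)\cap N(q)|^2\,.
\]
Without the squares this sum would be $\int d^2$. Adjacent pairs contribute
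nothing to it, and the other ordered pairs have total weight $(1-\rho)z^2$. So the
Cauchy--Schwarz inequality leads to
\[
	\frac{\lambda^2w^4}{1-\rho}\le\gamma wz(3\lambda-1)\,.
\]
Because of $2\lambda^2-(3\lambda-1)=(2\lambda-1)(\lambda-1)\ge0$ this proves
$\gamma\ge\frac{w^3}{2z(1-\rho)}=\frac{\rho^3z^2}{2(1-\rho)}$.
\end{proof}

\subsection{Inequalities}
Two elementary estimates will be needed in Section~\ref{sec:two}.

\begin{fact}\label{f:mu}
If $a,b\in[\frac12,1]$ and $\theta=\frac12(a+b)$, then
\[
	\frac{1-a+b}{4\theta}-(1-a)=\frac{(2\theta-1)(2a-1)}{4\theta}\ge0\,.
\]
\end{fact}

\begin{proof}
Both $1-a+b-2(a+b)(1-a)$ and $(a+b-1)(2a-1)$ expand to $2a^2+2ab-3a-b+1$.
\end{proof}

\begin{fact}\label{f:cubic}
If $0\le g\le\frac14$ and $\frac12-g\le\rho<1$, then
\[
	\frac{(1-3g)\rho^2}{1-\rho}\ge g(1-4g)\,.
\]
\end{fact}

\begin{proof}
The left side increases with $\rho$, so we may assume $\rho=\frac12-g$. Then the
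claim amounts to the nonnegativity of
\[
	(1-3g)(1-2g)^2-2g(1-4g)(1+2g)=(1-4g)(1-5g)+4g^3\,.
\]
This is clear for $g\le\frac15$. For $g>\frac15$ we have $4g^3>\frac4{125}$,
whereas $(1-4g)(1-5g)$ is never smaller than $-\frac1{80}$.
\end{proof}

\section{Many independent sets}\label{sec:many}

To prove Theorem~\ref{thm:max} we give each class an independent core and share
out the remaining vertices evenly. Choosing the cores as large as possible bounds
the independence number of the remainder, and thereby the number of neighbours
that any vertex has in it.

\begin{lem}\label{lem:cores}
For every graph $G$ and every $k\ge2$ there are an integer $s\ge0$ and disjoint
independent sets $I_1,\dots,I_k$ of size $s$ such that the remaining vertices
induce a graph with independence number at most $s+k-1$.
\end{lem}

\begin{proof}
Consider the families of $k$ disjoint, possibly empty, independent sets whose
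sizes differ by at most one, and take such a family with the largest union. Let
$s$ be the size of its smallest member. Outside the union there is no independent
set of size $s+1$, for such a set could replace a smallest member. Now delete one
vertex from each of the at most $k-1$ members of size $s+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Take $s$ and $I_1,\dots,I_k$ from Lemma~\ref{lem:cores}. Let $R$ be the set of the
remaining $r=n-ks$ vertices and let $\sigma$ be the independence number of $G[R]$.
From $\sigma\le s+k-1$ and $\sigma\le r$ we infer
\[
	(k+1)\sigma\le k(s+k-1)+r=n+k(k-1)\,,
\]
whence $\sigma\le\frac n{k+1}+k$.

The functions $f_i=1_{I_i}+\frac1k1_R$ form a balanced fractional partition. Every
vertex has at most $\sigma$ neighbours in $R$, so together with Fact~\ref{f:rt} we
obtain
\[
	e(f_i)=\frac{e(I_i,R)}k+\frac{e(R)}{k^2}
	\le\frac{s\sigma}k+\frac{\sigma(r-\sigma)}{k^2}
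	=\frac{\sigma(n-\sigma)}{k^2}\,.
\]
The function $t\mapsto t(n-t)$ increases on $[0,\frac n{k+1}]$ and its derivative
on $[0,n]$ is at most $n$. Therefore
\[
	e(f_i)\le\frac1{k^2}\left(\frac{kn^2}{(k+1)^2}+kn\right)
	\le\frac{n^2}{k(k+1)^2}+n\,,
\]
and Lemma~\ref{lem:round}(b) completes the proof.
\end{proof}

\section{Two independent sets}\label{sec:two}

As explained in Subsection~\ref{subsec:round}, Theorem~\ref{thm:sum} will be
established once we have proved Proposition~\ref{p:main}.

\begin{proof}[Proof of Proposition~\ref{p:main}]
The case $k=1$ is Mantel's theorem. Let $k\in\{2,3\}$, suppose that the
proposition holds for $k-1$, and assume that $G=(V,E)$ is a counterexample for $k$
with the least number $n$ of vertices. Give every vertex the weight $k/n$. Then
$|V|=k$, every balanced fractional $k$-partition has cost larger than $\frac14$,
and by Lemma~\ref{lem:deg} all degrees lie in $[\frac12,1)$.

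Let $A$, $B$, $Z$, $a$, and $b$ be as in Lemma~\ref{lem:edge}. Thus $A$ and $B$ are
disjoint independent sets and $a,b\in[\frac12,1)$. Put
\[
	\theta=\frac{a+b}2\,,\qquad g=1-\theta\,,\qquad z=|Z|=k-2\theta>0\,,
\]
as well as
\[
	x=\frac{e(A,Z)}z\,,\qquad y=\frac{e(B,Z)}z\,,\qquad w=\frac{2e(Z)}z\,.
\]
In this notation~\eqref{eq:edge} reads
\begin{equation}\label{eq:main}
	(1-a+b)x+(1+a-b)y+w\le\theta-\frac{(a-b)^2}{4\theta}\,.
\end{equation}
We shall describe a fractional partition by listing the vectors
$(f_1(v),\dots,f_k(v))$ for $v$ in $A$, $B$, and $Z$.

\smallskip

{\it First Case: $k=2$.}

\smallskip

Use $(1,0)$ on $A$, $(0,1)$ on $B$, and $\frac1z(1-a,1-b)$ on $Z$. This fractional
partition is balanced and its cost is
\[
	(1-a)x+(1-b)y+\frac{(1-a)^2+(1-b)^2}{2z}\,w\,.
\]
By Fact~\ref{f:mu} the coefficients of $x$ and $y$ are at most
$\frac{1-a+b}{4\theta}$ and $\frac{1+a-b}{4\theta}$, respectively. The coefficient
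of $w$ is at most $\frac z2=1-\theta\le\frac1{4\theta}$. So by~\eqref{eq:main} the
cost is at most $\frac14$, which is a contradiction.

\smallskip

{\it Second Case: $k=3$.}

\smallskip

Now $z=1+2g$. Consider the following three balanced fractional partitions.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
	& A & B & Z\\ \hline
	P_0 & (1,0,0) & (0,1,0) & \frac1z(1-a,\;1-b,\;1)\\
	P_A & (1,0,0) & (0,\frac12,\frac12) & \frac1z(1-a,\;1-\frac b2,\;1-\frac b2)\\
	P_B & (0,\frac12,\frac12) & (1,0,0) & \frac1z(1-b,\;1-\frac a2,\;1-\frac a2)
\end{array}
\]
In none of them do the edges between $A$ and $B$ contribute to the cost, and
their costs are
\begin{gather*}
	C_0=(1-a)x+(1-b)y+\frac{(1-a)^2+(1-b)^2+1}{2z}\,w\,,\\
	C_A=C_0+\frac{by}2-\frac{b^2w}{4z}\,,\qquad
	C_B=C_0+\frac{ax}2-\frac{a^2w}{4z}\,.
\end{gather*}
We shall combine these in such a way that the coefficients of $x$ and $y$ become
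proportional to those in~\eqref{eq:main}. For $c\ge0$ define
\[
	\mu_A(c)=\frac2b\bigl(c(1+a-b)-(1-b)\bigr)\,,\qquad
	\mu_B(c)=\frac2a\bigl(c(1-a+b)-(1-a)\bigr)\,,
\]
and
\[
	M(c)=\bigl(1-\mu_A(c)-\mu_B(c)\bigr)C_0+\mu_A(c)C_A+\mu_B(c)C_B\,.
\]
Call $c$ {\it admissible} if $\mu_A(c)\ge 0$, $\mu_B(c)\ge0$, and
$\mu_A(c)+\mu_B(c)\le1$. For admissible $c$ the number $M(c)$ is a convex
combination of three costs and, consequently,
\begin{equation}\label{eq:adm}
	M(c)>\tfrac14\,.
\end{equation}

\begin{clm}\label{clm:M}
For every $c\ge0$ we have $M(c)\le\frac12w+cL$, where $L=\theta-(2+g)w/z$.
\end{clm}

\begin{proof}
The coefficients of $x$ and $y$ in $M(c)$ are $c(1-a+b)$ and $c(1+a-b)$. The
coefficient of $w$ is
\[
	\frac{(1-a)^2+(1-b)^2+1}{2z}-\frac{b^2\mu_A(c)+a^2\mu_B(c)}{4z}
	=\frac12-c\,\frac{2\theta-(a-b)^2}{2z}\,.
\]
Therefore~\eqref{eq:main} implies
\[
	M(c)\le\frac w2+c\left(\theta-\frac{(z+\theta)w}z
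	+(a-b)^2\Bigl(\frac w{2z}-\frac1{4\theta}\Bigr)\right).
\]
Mantel's theorem applied to $G[Z]$ gives $w\le z/2$, so that
$\frac w{2z}\le\frac14\le\frac1{4\theta}$. Since $z+\theta=2+g$, the claim follows.
\end{proof}

We first try the value $c_0=\frac1{4\theta}$. By Fact~\ref{f:mu},
\begin{equation}\label{eq:mu0}
	\mu_A(c_0)=\frac{2\theta-1}{2\theta}\Bigl(2-\frac1b\Bigr)
	\qquad\text{and}\qquad
	\mu_B(c_0)=\frac{2\theta-1}{2\theta}\Bigl(2-\frac1a\Bigr)\,.
\end{equation}
Both numbers lie in $[0,\frac12]$, so $c_0$ is admissible. Write $\rho=w/z$, so
that $2e(Z)=\rho z^2$. In view of $2\theta z-(2+g)=g(1-4g)$ we have
\begin{equation}\label{eq:M0}
	M(c_0)\le\frac w2+c_0L=\frac14+\frac{\rho g(1-4g)}{4\theta}\,.
\end{equation}
Together with~\eqref{eq:adm} this shows
\begin{equation}\label{eq:g}
	g<\tfrac14\,.
\end{equation}
A second value of $c$ reveals that $Z$ spans many edges.

\begin{clm}\label{clm:rho}
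We have $\rho>\frac12-g$.
\end{clm}

\begin{proof}
Put $c_1=2g/z$. Due to~\eqref{eq:g} the difference
\[
	c_0-c_1=\frac{(1-2g)(1-4g)}{4\theta z}
\]
is nonnegative. As $\mu_A$ and $\mu_B$ are increasing, this yields
$\mu_A(c_1)+\mu_B(c_1)\le1$. Next, the number $t=1-a$ satisfies $0<t\le 2g$ and
hence
\[
	\frac{1-a}{1-a+b}=\frac t{1-2g+2t}\le\frac{2g}{1+2g}=c_1\,.
\]
This means $\mu_B(c_1)\ge0$, and by symmetry $\mu_A(c_1)\ge0$. So $c_1$ is
admissible. Now~\eqref{eq:adm}, Claim~\ref{clm:M}, and the equality
in~\eqref{eq:M0} give
\[
	\frac14<M(c_1)\le\frac w2+c_0L-(c_0-c_1)L
	=\frac14+\frac{1-4g}{4\theta z}\bigl(gw-(1-2g)L\bigr)\,.
\]
Because of $gz+(1-2g)(2+g)=2\theta$ we have
\[
	gw-(1-2g)L=\theta\bigl(2\rho-(1-2g)\bigr)\,,
\]
and by~\eqref{eq:g} this quantity must be positive.
\end{proof}

It remains to exploit that $P_A$ and $P_B$ treat their last two classes alike.

\begin{clm}\label{clm:gain}
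Both $C_A$ and $C_B$ are larger than $\frac14+\frac{\rho^3}{4(1-\rho)}$.
\end{clm}

\begin{proof}
Let $\phi\colon Z\to[-1,1]$ be obtained by applying Lemma~\ref{lem:bisect} to
$G[Z]$. Modify $P_A$ by assigning to each $v\in Z$ the vector
\[
	\frac1z\Bigl(1-a,\;\bigl(1-\tfrac b2\bigr)\bigl(1+\phi(v)\bigr),\;
	\bigl(1-\tfrac b2\bigr)\bigl(1-\phi(v)\bigr)\Bigr)\,.
\]
Since $\int\phi=0$, this is again a balanced fractional partition. The edges
between $A\cup B$ and $Z$ contribute the same amount as before. Owing to
\[
	\bigl(1+\phi(v)\bigr)\bigl(1+\phi(v')\bigr)
	+\bigl(1-\phi(v)\bigr)\bigl(1-\phi(v')\bigr)=2+2\phi(v)\phi(v')
\]
the new cost is $C_A+2(1-\frac b2)^2e(\phi)/z^2$. As $1-\frac b2\ge\frac12$ and
$e(\phi)<0$, we conclude
\[
	\frac14<C_A+\frac{e(\phi)}{2z^2}\le C_A-\frac{\rho^3}{4(1-\rho)}\,.
\]
The same argument applies to $C_B$.
\end{proof}

The numbers $a$ and $b$ lie in $[1-2g,1]$ and their sum is $2-2g$, so by convexity
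$\frac1a+\frac1b\le1+\frac1{1-2g}$. Hence~\eqref{eq:mu0} entails
\[
	\mu_A(c_0)+\mu_B(c_0)
	\ge\frac{1-2g}{2\theta}\Bigl(3-\frac1{1-2g}\Bigr)=\frac{1-3g}\theta\,.
\]
Combining this with $C_0>\frac14$, Claim~\ref{clm:gain}, and~\eqref{eq:M0} we
arrive at
\[
	\frac14+\frac{1-3g}\theta\cdot\frac{\rho^3}{4(1-\rho)}
	<M(c_0)\le\frac14+\frac{\rho g(1-4g)}{4\theta}\,,
\]
i.e., $(1-3g)\rho^2/(1-\rho)<g(1-4g)$. In view of~\eqref{eq:g} and
Claim~\ref{clm:rho} this contradicts Fact~\ref{f:cubic}.
\end{proof}

\end{document}
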